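\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\nul}{nul}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lin}{span}

\def\bbC{\mathbb C}
\def\bbF{\mathbb F}
\def\bbK{\mathbb K}
\def\bbN{\mathbb N}
\def\bbR{\mathbb R}
\def\bbZ{\mathbb Z}
\def\cA{\mathcal A}
\def\cC{\mathcal C}
\def\cG{\mathcal G}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cQ{\mathcal Q}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
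\def\cU{\mathcal U}

\begin{document}

\title[Commutators of bounded rank]
{Commutators of bounded rank and invariant subspaces of operator semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cS$ be a non-commutative semigroup of operators on a complex Banach space such that $\rk(AB-BA)\le r$ for all $A,B\in\cS$. Reducibility theorems are known for $r=1$ and, in the presence of compact operators, for $r=2$. We treat every $r$, without compactness. If the non-zero members of $\cS$ have rank at least $2r$, then every finite subset of $\cS$ is reducible, and $\cS$ itself has a hyperinvariant subspace whenever it is finitely generated, consists of injective operators, or consists of operators with dense range. These results follow from a dichotomy valid for arbitrary $\cS$. The number $2r$ is sharp for infinitely many $r$, and an example with $r=2$ shows that the additional hypotheses cannot simply be omitted. If $\cS$ is a group and the space has dimension at least $2r$, there is an invariant subspace of dimension or codimension less than $2r$.
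\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

A short averaging argument bounds the size of an irreducible unitary group by the ranks of its commutators. Let $\cG$ be a compact irreducible group of $n\times n$ unitary matrices, $n\ge2$, whose commutators $AB-BA$ have rank at most $r$. Burnside's theorem on zeros of characters, which remains true for compact groups \cite[Th\'eor\`eme~3.2]{Serre}, provides $A\in\cG$ with $\tr A=0$. By Schur's lemma, the Haar average of $BA^{-1}B^{-1}$ over $B\in\cG$ is a scalar matrix of trace zero, so it vanishes. Thus the continuous function $B\mapsto\operatorname{Re}\tr(ABA^{-1}B^{-1})$ has mean zero. Its value at $I$ is $n$, so it is negative somewhere. On the other hand, the unitary $ABA^{-1}B^{-1}$ has at most $r$ eigenvalues different from~$1$, so the function is never smaller than $n-2r$. Hence $n\le 2r-1$.

No such average is available for a semigroup $\cS$ of operators on a Banach space satisfying
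\begin{equation}\label{R}
\rk(AB-BA)\le r\qquad\text{for all }A,B\in\cS .
\end{equation}
The case $r=1$ was settled in stages. Triangularizability was proved for matrices in \cite{Laffey}, for Schatten class operators in \cite{RR97}, for algebraic operators in \cite{Cig}, and for compact operators in \cite[Theorem~9.2.10]{RR00}. Hyperinvariant subspaces for non-commutative semigroups with two generators were found in \cite{Drn00}. The final result is due to Drnov\v sek.

\begin{theorem}[\cite{Drn09}]\label{rank-one}
Every non-commutative semigroup of operators on a complex Banach space that satisfies \eqref{R} with $r=1$ is reducible.
\end{theorem}

For $r\ge2$, members of small rank must be excluded, as the semigroup of all operators of rank at most one shows. Jafarian, Popov, Radjabalipour and Radjavi asked when \eqref{R} with $r=2$ forces reducibility. They showed that a group of unitary matrices with this property is abelian off a summand of dimension at most three, and deduced the following.

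\begin{theorem}[\cite{JPRR}]\label{rank-two}
Suppose that a semigroup $\cS=\overline{\bbR^+\cS}$ satisfies \eqref{R} with $r=2$ and contains a non-zero compact operator. If all its non-zero members have rank at least $4$, then $\cS$ is reducible.
\end{theorem}

Condition \eqref{R} has also been studied for linear spaces of matrices \cite{ORS,Zhang}, where the question is how large such a space can be. For semigroups without compact members, we know of no earlier result with $r\ge2$. One might hope, in view of Theorem~\ref{rank-one}, that compactness in Theorem~\ref{rank-two} could be replaced by non-commutativity. This is not so.

\begin{example}\label{example}
Let $(e_k)$ be the standard basis of $\ell^2$, let $E_{ij}$ be the matrix units, and let $P_n$ be the orthogonal projection onto the closed span of $\{e_k:k>n\}$. Put
$$
\cS=\{\alpha(P_n+\lambda E_{ij}) : \alpha\in\bbC,\ n\in\bbN,\ 1\le i,j\le n,\ |\lambda|\le 8^{-n}\}.
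$$
If $A=P_n+\lambda E_{ij}$ and $B=P_m+\mu E_{kl}$ are of this form and $n\le m$, then
$$
AB=P_m+\mu AE_{kl}\qquad\text{and}\qquad BA=P_m+\mu E_{kl}A .
$$
Each of $AE_{kl}$ and $E_{kl}A$ is a matrix unit with indices at most $m$, multiplied by a scalar of modulus at most one. So $\cS$ is a semigroup satisfying \eqref{R} with $r=2$. It is irreducible, because its span contains every $E_{ij}$. Yet all its non-zero members are Fredholm.
\end{example}

The operators in this example have infinite rank, but on $\lin\{e_1,\dots,e_n\}$ the operator $P_n+\lambda E_{ij}$ acts as $\lambda E_{ij}$. Our main result, Theorem~\ref{main}, says that operators of small rank are always present in at least this local sense. Namely, let $\cS$ be a non-commutative semigroup satisfying \eqref{R}, for any $r$, and having no hyperinvariant subspace. Then either $\cS$ contains a non-zero operator of rank at most $2r-1$, or, on every non-zero finite-dimensional subspace of a certain dense invariant manifold, some member of $\cS$ has non-zero rank at most $r$. The second alternative is needed only for semigroups that are not finitely generated.

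Consequently, Theorem~\ref{rank-two} holds for every $r$, with $2r$ in place of $4$. For non-commutative semigroups, its closure and compactness hypotheses can be replaced by finite generation, by injectivity, or by density of ranges (Corollary~\ref{reducible}). The last section concerns groups, for which the invariant subspace can be chosen of dimension or codimension less than $2r$.

The proof rests on one observation: the difference of two members of $\cS$ commutes with every member of $\cS$ up to rank $2r$. We violate this bound by comparing a long word with the word obtained from it by many transpositions of letters.

Banach spaces are complex, operators on them are bounded, and $r$ is a positive integer. A family of operators is \emph{reducible} if it has a closed invariant subspace other than zero and the whole space. Such a subspace is \emph{hyperinvariant} if it is also invariant under the commutant of the family. We write $[A,B]=AB-BA$ and $\nul(A)=\dim\ker A$. The algebraic dual of a vector space $V$ is $V'$, and $fA$ is the composition of a functional $f$ with a linear map $A$. A family of linear maps on $V\ne0$ is \emph{algebraically irreducible} if it has no invariant linear subspaces, closed or not, other than $0$ and $V$.

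\section{Reducibility without compactness}\label{main-section}

The first part of the argument involves no topology. Until the end of the proof of Proposition~\ref{not-fg}, $V$ is a vector space over a field, subspaces are linear subspaces, and $\cS$ is a semigroup of linear maps on $V$ that contains $I$ and whose commutators have finite rank. The maps $f\mapsto fA$, $A\in\cS$, form a semigroup of the same kind on $V'$, so the following terms apply to $V'$ as well.

\begin{definition}
A subspace $Y\subseteq V$ is \emph{small} if $AY$ is finite-dimensional for some $A\in\cS$. A vector $x$ is \emph{confined} if $\lin(\cS x)$ is small. A finite-dimensional subspace is \emph{rigid} if every member of $\cS$ is injective on it.
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}[\upshape(i)]
\item Finite-dimensional subspaces, subspaces of small subspaces, and finite sums of small subspaces are small. If $Y$ is small and $C\in\cS$, then the preimage $C^{-1}(Y)$ is small.
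\item For every finite-dimensional subspace $M$ there is $B\in\cS$ such that $BM$ is rigid (possibly zero).
\end{enumerate}
\end{lemma}

\begin{proof}
If $A_1Y_1$ and $A_2Y_2$ are finite-dimensional, then so is
$$
A_1A_2(Y_1+Y_2)\subseteq A_2A_1Y_1+\ran[A_1,A_2]+A_1A_2Y_2 .
$$
Also, $AC$ maps $C^{-1}(Y)$ into $AY$. The rest of (i) is immediate. For (ii), choose $B$ so that $\dim BM$ is minimal.
\end{proof}

The next lemma is a linear version, for semigroups, of P.~M.~Neumann's separation lemma for permutation groups \cite{Neumann}. The extremal choices in its proof are modelled on Wagner's treatment of almost invariant families \cite{Wagner}.

\begin{lemma}\label{separation}
Let $U$ be a rigid subspace such that $\lin(\cS U)$ contains no non-zero confined vector. Then for every small subspace $Y$ there is $Q\in\cS$ with $QU\cap Y=0$.
\end{lemma}

\begin{proof}
Let $\cU=\{QU:Q\in\cS\}$. Each member of $\cU$ is rigid, and $\cS$ maps $\cU$ into itself. For small $Y$, put
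$$
k(Y)=\min\{\dim(L\cap Y):L\in\cU\}.
$$
This number is non-decreasing in $Y$ and is at most $\dim U$. Let $k=k(Y_0)$ be its maximal value, and suppose that $k>0$.

For small $Y\supseteq Y_0$, let $\cK(Y)$ be the set of those intersections $L\cap Y$, $L\in\cU$, that have dimension exactly $k$. It is non-empty. Every $L\in\cU$ meets $Y_0$ in dimension at least $k$, so the members of $\cK(Y)$ lie in $Y_0$, and $\cK(Y)$ decreases as $Y$ increases. We claim that, for $D\in\cS$,
\begin{equation}\label{core}
DK\subseteq Y_0\quad\text{whenever } Y\supseteq Y_0+D^{-1}(Y_0)\text{ and }K\in\cK(Y).
\end{equation}
Indeed, write $K=L\cap Y$. Since $DL\in\cU$, we have $\dim(DL\cap Y_0)\ge k$. So $L\cap D^{-1}(Y_0)$ is a subspace of $K$ of dimension at least $k$, and it must equal $K$.

Now choose $A\in\cS$ with $AY_0$ finite-dimensional, and let $N(Y)$ be the span of the spaces $AK$, $K\in\cK(Y)$. This is a subspace of $AY_0$ that decreases as $Y$ increases. It is non-zero, because each $K$ is rigid. Choose a small $Y_1\supseteq Y_0$ for which $N=N(Y_1)$ has minimal dimension. Given $C\in\cS$, the space $Y=Y_1+(CA)^{-1}(Y_0)$ is small, so $N=N(Y)$. Applying \eqref{core} with $D=CA$ gives $CN\subseteq Y_0$. Thus every vector of $N$ is confined. Since $0\ne N\subseteq\lin(\cS U)$, this is a contradiction. Hence $k=0$.
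\end{proof}

The following proposition is the heart of the paper.

\begin{proposition}\label{key}
Suppose that $\cS$ satisfies \eqref{R}, and let $F$ be a non-zero commutator of two members of $\cS$. Put $V_F=\lin(\cS\ran F)$ and $V'F=\{fF:f\in V'\}$. If neither $V_F$ nor $V'F$ contains a non-zero confined element, then every rigid subspace of $V_F$ has dimension at most $2r^2$.
\end{proposition}

\begin{proof}
Write $F=G-H$ with $G,H\in\cS$, and suppose that $U\subseteq V_F$ is rigid with $\dim U>2r^2$. There is a finite set $\cQ\subseteq\cS$ such that $U\subseteq\sum_{Q\in\cQ}\ran(QF)$. By rigidity,
\begin{equation}\label{columns}
\dim\sum_{Q\in\cQ}\ran(PQF)>2r^2\qquad\text{for every }P\in\cS .
\end{equation}

We need a counterpart for functionals. Let $\cT\subseteq\cS$ be finite and let $W\subseteq V'$ be finite-dimensional. We claim that there is a finite set $\cC\subseteq\cS$ with the following property:
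\begin{equation}\label{rows}
\begin{gathered}
\text{for every non-zero $g\in V'F$ there is $C\in\cC$}\\
\text{such that $gCT\notin W$ for all $T\in\cT$.}
\end{gathered}
\end{equation}
By Lemma~\ref{basic}, the subspace $Z=\sum_{T\in\cT}\{h\in V':hT\in W\}$ is small. As no non-zero $g\in V'F$ is confined, the subspaces $\{g\in V'F:gC\in Z\}$, $C\in\cS$, have zero intersection. Since $V'F$ is finite-dimensional, finitely many of them already have zero intersection. This proves the claim.

Put $n=2r+1$. We define finite sets $\cT_i,\cC_i\subseteq\cS$ for $i=n,n-1,\dots,1$, in this order. Let $\cT_i$ consist of all products
$$
T_i=(Q_{i+1}GC_{i+1})\cdots(Q_nGC_n),\qquad Q_j\in\cQ,\ C_j\in\cC_j,
$$
an empty product being $I$. Let
$$
W_i=\lin\{gCT: g\in V'F,\ C\in\cC_j,\ T\in\cT_j,\ i<j\le n\},
$$
and choose $\cC_i$ to satisfy \eqref{rows} for $\cT_i$ and $W_i$.

For any choice of $Q_j\in\cQ$ and $C_j\in\cC_j$, $1\le j\le n$, write
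$$
P_i=(Q_1HC_1)\cdots(Q_{i-1}HC_{i-1}).
$$
Replacing the factors $G$ by $H$ one at a time, we obtain
\begin{equation}\label{telescope}
\prod_{j=1}^n Q_jGC_j-\prod_{j=1}^n Q_jHC_j=\sum_{i=1}^n P_iQ_iFC_iT_i .
\end{equation}
There are finitely many choices, so the ranges of all possible $P_iQ_iF$ span a finite-dimensional subspace $M$ of $V_F$. Fix $B\in\cS$ such that $BM$ is rigid.

We now make a particular choice, this time from left to right. Suppose that $Q_j$ and $C_j$ have been chosen for $j<i$, and put $R_j=BP_jQ_jF$. The space $\sum_{j<i}\ran R_j$ has dimension at most $(n-1)r=2r^2$. By \eqref{columns}, we can choose $Q_i\in\cQ$ so that it does not contain the range of $R_i=BP_iQ_iF$. Take $f_i\in V'$ with
$$
f_iR_j=0\quad(j<i)\qquad\text{and}\qquad g_i:=f_iR_i\ne0 .
$$
Since $g_i\in V'F$, we can choose $C_i\in\cC_i$ with $g_iC_iT\notin W_i$ for all $T\in\cT_i$.

When all choices have been made, we have $g_iC_iT_i\notin W_i$ for every $i$. As $W_i$ is finite-dimensional, there is $v_i\in V$ that is annihilated by $W_i$ but not by $g_iC_iT_i$. Consider
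$$
D=\sum_{l=1}^n R_lC_lT_l .
$$
The scalar $f_iR_lC_lT_lv_j$ is zero if $l<i$, by the choice of $f_i$. It is also zero if $l>j$, since then $f_iR_lC_lT_l\in W_j$. Therefore the $n\times n$ matrix $(f_iDv_j)$ is upper triangular, with non-zero diagonal entries $g_iC_iT_iv_i$. Hence $\rk D\ge2r+1$.

The range of $D$ lies in $BM$, so it is a rigid subspace of $V_F$. By Lemma~\ref{separation}, there is $Q\in\cS$ with $Q(\ran D)\cap\ran D=0$, and $Q$ is injective on $\ran D$. Reducing the values of $QD-DQ$ modulo $\ran D$, we see that
$$
\rk[Q,D]\ge\rk D\ge 2r+1 .
$$
However, by \eqref{telescope}, $D$ is a difference of two members of $\cS$, so $\rk[Q,D]\le2r$. This contradiction completes the proof.
\end{proof}

For irreducible semigroups, the mere existence of a bound lets us improve it from $2r^2$ to $r$.

\begin{proposition}\label{local}
Let $V$ be a complex vector space. Suppose that $\cS$ is non-commutative and algebraically irreducible, satisfies \eqref{R}, and consists of maps of infinite rank. Then for every finite-dimensional subspace $M$ and every non-zero $x\in M$ there is $A\in\cS$ such that $Ax\ne0$ and $\dim AM\le r$.
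\end{proposition}

\begin{proof}
Fix a non-zero commutator $F$. For $x\ne0$, the space $\lin(\cS x)=V$ is not small, so $x$ is not confined. If $0\ne f\in V'$, the common kernel of the functionals $fC$, $C\in\cS$, is a proper invariant subspace, so it is zero. For $A\in\cS$, the common kernel of the functionals $fCA$ is therefore $\ker A$, which has infinite codimension. So $f$ is not confined either. By Proposition~\ref{key}, there is a rigid subspace $U$ of maximal dimension, say $m$.

We claim that $m\le r$. Assume $m\ge1$, and let $u_1,\dots,u_m$ be a basis of $U$. Let $\Lambda$ be the set of finite-dimensional subspaces containing $U$. For $L\in\Lambda$, choose $B_L\in\cS$ with $B_LL$ rigid. The maximality of $m$ gives $B_LL=B_LU$. So there are unique functionals $\varphi_{L,i}$ on $L$ such that
$$
B_Lv=\sum_{i=1}^m\varphi_{L,i}(v)B_Lu_i\qquad(v\in L).
$$
Take an ultrafilter on $\Lambda$ containing all the sets $\{L:L\supseteq L_0\}$, $L_0\in\Lambda$, and let $\bbK$ be the corresponding ultrapower of the field $\bbC$. Let $\varphi_i(v)\in\bbK$ be the class of $(\varphi_{L,i}(v))_L$. Then $\varphi_1,\dots,\varphi_m$ belong to the $\bbK$-vector space $Z$ of all $\bbC$-linear maps from $V$ to $\bbK$. The maps $\varphi\mapsto\varphi A$, $A\in\cS$, form a semigroup of $\bbK$-linear maps on $Z$ with commutators of finite rank. We will apply Lemma~\ref{separation} to this semigroup.

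First, $Z_0=\lin_{\bbK}\{\varphi_1,\dots,\varphi_m\}$ is rigid and $m$-dimensional. Indeed, for $Q\in\cS$ and $L\supseteq U+QU$, the matrix $(\varphi_{L,i}(Qu_j))$ is invertible, because $B_LQ$ is injective on $U$. So $(\varphi_i(Qu_j))$ is invertible, and $\varphi_1Q,\dots,\varphi_mQ$ are independent over $\bbK$.

Second, no non-zero $\varphi\in Z$ is confined. Since $\lin(\cS\ran F)=V$, there is $C_0\in\cS$ with $\psi=\varphi C_0F\ne0$. If $\varphi$ were confined, then for some $A\in\cS$ the maps $\psi CA$, $C\in\cS$, would lie in the $\bbK$-span of finitely many of them. Each of these maps factors through $F$, so they would all vanish on one subspace $V_0$ of finite codimension. But $AV_0\ne0$, so $\lin(\cS AV_0)=V$ and $\psi=0$, a contradiction.

Lemma~\ref{separation} now gives $Q\in\cS$ such that the $2m$ functions $\varphi_i$ and $\varphi_iQ$ are independent over $\bbK$. Hence there are $v_1,\dots,v_{2m}\in V$ at which their values form an invertible matrix. For some $L\in\Lambda$ containing all $v_j$ and $Qv_j$, the corresponding matrix for $\varphi_{L,i}$ and $\varphi_{L,i}Q$ is invertible as well. So $\lin\{v_1,\dots,v_{2m}\}$ has an $m$-dimensional subspace on which $B_L$ vanishes and $B_LQ$ is injective. Thus $m\le\rk[B_L,Q]\le r$, as claimed.

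Finally, let $M$ and $x$ be given. If $m=0$, then by Lemma~\ref{basic} some $B\in\cS$ vanishes on $M$. Since $B\ne0$, there is $C\in\cS$ with $BCx\ne0$. The map $A=BC$ agrees with $[B,C]$ on $M$, so $\dim AM\le r$. If $m\ge1$, choose a finite set $\cQ\subseteq\cS$ with $u_1\in\lin(\cQ x)$, and choose $B\in\cS$ such that $B(\sum_{Q\in\cQ}QM)$ is rigid. Since $Bu_1\ne0$, we have $BQx\ne0$ for some $Q\in\cQ$. Then $A=BQ$ satisfies $\dim AM\le m\le r$.
\end{proof}

\begin{proposition}\label{not-fg}
A semigroup satisfying the hypotheses of Proposition~\ref{local} is not finitely generated.
\end{proposition}

\begin{proof}
Suppose that $T_1,\dots,T_d$ generate $\cS$. For $T\in\cS$ and a subspace $Y$, write $\bbC[T]Y=\sum_{n\ge0}T^nY$. The space $M_0=\sum_{i,j}\ran[T_i,T_j]$ is finite-dimensional and non-zero. Interchanging two adjacent letters of a word $w$ in the generators changes $wu$, for any vector $u$, by an element of $w_1M_0$, where $w_1$ is a shorter word. Induction on the length of words gives
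\begin{equation}\label{ordered}
V=\lin(\cS M_0)=\bbC[T_1]\,\bbC[T_2]\cdots\bbC[T_d]M_0 .
\end{equation}

We claim that $\bbC[T]v$ fails to be small for some generator $T$ and some vector $v$. Suppose otherwise. Let $T$ be a generator, let $Y$ be small, and choose $A\in\cS$ with $AY$ finite-dimensional. The identity $[A,T^n]=\sum_{j=0}^{n-1}T^j[A,T]T^{n-1-j}$ shows that
$$
A\,\bbC[T]Y\subseteq\bbC[T]\bigl(AY+\ran[A,T]\bigr).
$$
The right-hand side is a finite sum of small subspaces, so $\bbC[T]Y$ is small by Lemma~\ref{basic}. By \eqref{ordered}, $V$ is then small, which is false.

Fix such $T$ and $v$, and put $M=\lin\{v,Tv,\dots,T^{2r}v\}$. Let $A\in\cS$ be arbitrary. The vectors $y_n=AT^nv$ span an infinite-dimensional space. Put
$$
Y_0=\ran[A,T]+\bbC y_0,\qquad Y_j=Y_0+TY_0+\dots+T^jY_0 .
$$
Then $y_{n+1}-Ty_n\in Y_0$, so $y_n\in Y_n$. For $j\ge1$, the map $T$ induces a surjection $Y_j/Y_{j-1}\to Y_{j+1}/Y_j$. These spaces are finite-dimensional, so the surjections are bijective for all $j$ beyond some $j_0\ge1$. Some $y_N$ lies outside $Y_{j_0}$; say $y_N\in Y_j\setminus Y_{j-1}$ with $j>j_0$. It follows that $y_{N+i}\in Y_{j+i}\setminus Y_{j+i-1}$ for all $i\ge0$. In particular, $y_N,\dots,y_{N+2r}$ are independent, that is, $\dim AT^NM=2r+1$. By \eqref{R},
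$$
\dim AM\ge\dim T^NAM\ge\dim AT^NM-r=r+1 .
$$
As $A$ was arbitrary, this contradicts Proposition~\ref{local}.
\end{proof}

Two more lemmas are needed for the passage to Banach spaces.

\begin{lemma}\label{matrices}
If an irreducible semigroup of invertible complex $n\times n$ matrices satisfies \eqref{R}, then $n\le2r-1$.
\end{lemma}

\begin{proof}
We may assume that $n\ge2$. The Zariski closure of the semigroup in $\mathrm{GL}_n(\bbC)$ is a closed subsemigroup, hence an algebraic group. It satisfies \eqref{R}, which is a polynomial condition. Being irreducible, it is reductive, so it has a Zariski dense compact subgroup \cite[Chapter~5]{OV}. This subgroup is irreducible and similar to a unitary group, and the first paragraph of the introduction applies to it.
\end{proof}

\begin{lemma}\label{multiple}
Let $\cS$ be a non-commutative semigroup of operators on a Banach space $X$ satisfying \eqref{R}. If $\cS$ has no hyperinvariant subspace, then $X$ is isomorphic to a finite direct sum $X_1^d$ in such a way that $\cS=\{A\oplus\dots\oplus A:A\in\cS_1\}$ for an irreducible semigroup $\cS_1$ on $X_1$.
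\end{lemma}

\begin{proof}
Let $\cC$ be the commutant of $\cS$. The common kernel of a two-sided ideal of $\cC$ is closed and invariant under $\cS$ and $\cC$. So it is zero unless the ideal is zero. If $F$ is a non-zero commutator of members of $\cS$, then $\ran F$ is $\cC$-invariant. The members of $\cC$ vanishing on $\ran F$ form an ideal, which must be zero. Hence $\cC$ is finite-dimensional. Its radical is nilpotent, so it has non-zero common kernel and is zero too. For the same reason, $\cC$ has no non-trivial central idempotents. Thus $\cC\cong M_d(\bbC)$, and the matrix units of $\cC$ give the decomposition. If $M$ were a non-trivial closed $\cS_1$-invariant subspace, $M^d$ would be hyperinvariant for~$\cS$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\cS$ be a non-commutative semigroup of operators on a Banach space $X$ such that $\rk(AB-BA)\le r$ for all $A,B\in\cS$. Suppose that $\cS$ has no hyperinvariant subspace. Then exactly one of the following holds.
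\begin{enumerate}[\upshape(i)]
\item $\cS$ contains a non-zero operator of rank at most $2r-1$.
\item $\cS$ contains no non-zero operator of finite rank and is not finitely generated. There is a dense $\cS$-invariant linear manifold $V\subseteq X$ such that, whenever $M\subseteq V$ is a finite-dimensional subspace and $0\ne x\in M$, some $A\in\cS$ satisfies
$$
Ax\ne0\qquad\text{and}\qquad\dim AM\le r .
$$
The adjoints of the members of $\cS$ have the same property on a weak$^*$ dense invariant linear manifold $W\subseteq X^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the notation of Lemma~\ref{multiple}, the commutators of $\cS_1$ have rank at most $r_1=\lfloor r/d\rfloor$. Since $d(2r_1-1)\le2r-1$ and $dr_1\le r$, the conclusion for $\cS_1$ implies the conclusion for $\cS$: in (ii), use the manifolds $V^d$ and $W^d$. So we may assume that $\cS$ is irreducible. Let $\cA$ be the algebra spanned by $\cS\cup\{I\}$. Then $\cA x$ is dense for every $x\ne0$, and therefore
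\begin{equation}\label{onto}
F\cA x=\ran F\qquad\text{for every $x\ne0$ and every finite-rank $F$.}
\end{equation}

Suppose first that $\cS$ has non-zero members of finite rank. Let $B$ be one of minimal rank $m$. As in \cite{JPRR}, we restrict to its range. For $C\in\cS\cup\{I\}$, the operator $BCB$ has rank $0$ or $m$, so $BC|_{\ran B}$ is zero or invertible. The invertible restrictions form a semigroup satisfying \eqref{R}, and it is irreducible by \eqref{onto}. Lemma~\ref{matrices} gives $m\le2r-1$, so (i) holds.

Now suppose that $\cS$ has no non-zero member of finite rank. In particular, $X$ is infinite-dimensional. If $A,B\in\cS$ and $AB=0$, then $ACB=[A,C]B$ has finite rank, hence is zero, for every $C\in\cS$. So $A\cA B=0$, and irreducibility gives $A=0$ or $B=0$. Therefore $\cS_+=(\cS\setminus\{0\})\cup\{I\}$ is a semigroup of operators of infinite rank. It is non-commutative and satisfies \eqref{R}, and it is finitely generated if $\cS$ is.

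Let $\cJ$ be the ideal of finite-rank operators in $\cA$. It is non-zero, as it contains the commutators. Put
$$
V=\sum_{F\in\cJ}\ran F,\qquad W=\sum_{F\in\cJ}X^*F .
$$
The manifold $V$ is non-zero and invariant, hence dense, and $\cS_+|_V$ is algebraically irreducible by \eqref{onto}. For $0\ne f\in X^*$, the common kernel of $f\cA$ is a proper closed invariant subspace, so $f\cA$ separates the points of $X$. Hence $f\cA F=X^*F$ for $F\in\cJ$. It follows that the adjoints act algebraically irreducibly on $W$, and that $W$ separates the points of $X$, that is, $W$ is weak$^*$ dense.

By density, an operator on $X$ has the same rank as its restriction to $V$ and as the restriction of its adjoint to $W$. So Propositions~\ref{local} and~\ref{not-fg} apply to both restricted semigroups. When using Proposition~\ref{local}, we first enlarge $M$ so that $\dim M>r$. The resulting operator is then not $I$, so it belongs to $\cS$. This proves (ii).
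\end{proof}

\begin{corollary}\label{reducible}
Let $\cS$ be a non-commutative semigroup of operators on a Banach space such that $\rk(AB-BA)\le r$ for all $A,B\in\cS$, and suppose that every non-zero member of $\cS$ has rank at least $2r$. Then every finite subset of $\cS$ is reducible. Moreover, $\cS$ has a hyperinvariant subspace in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $\cS$ is finitely generated;
\item the numbers $\nul(A)$, $0\ne A\in\cS$, are bounded; for example, all members of $\cS$ are injective;
\item the numbers $\nul(A^*)$, $0\ne A\in\cS$, are bounded; for example, all members of $\cS$ have dense range;
\item $\cS=\overline{\bbR^+\cS}$ and $\cS$ contains a non-zero compact operator.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\cS$ has no hyperinvariant subspace, the second alternative of Theorem~\ref{main} holds. This excludes (i). It also excludes (ii) and (iii), since $V$ and $W$ are infinite-dimensional and $\dim AM\le r$ implies $\nul(A)\ge\dim M-r$. In case (iv), the compact members of the semigroup $\cS_1$ of Lemma~\ref{multiple} form a non-zero ideal, which is therefore irreducible. An irreducible semigroup of compact operators that is norm closed and closed under positive scalar multiples contains a non-zero operator of finite rank \cite[Lemma~8.1.15]{RR00}. So (iv) is excluded as well.

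For the first assertion, add two non-commuting members of $\cS$ to the given finite set and apply (i) to the semigroup generated by the enlarged set.
\end{proof}

For $r=1$, Theorem~\ref{rank-one} says more, namely that neither alternative of Theorem~\ref{main} occurs for an irreducible semigroup. For $r=2$ both occur. We do not know the best bound in the second alternative, but that alternative cannot be removed by passing to a closure.

\begin{proposition}\label{closed}
The semigroup of Example~\ref{example} is closed in the weak operator topology.
\end{proposition}

\begin{proof}
Let $z=\sum_k2^{-k}e_k$. For $A=\alpha(P_n+\lambda E_{ij})\in\cS$,
$$
|\langle Az,z\rangle|\ge|\alpha|\bigl(\tfrac13\,4^{-n}-\tfrac14\,8^{-n}\bigr)\ge\tfrac15\,|\alpha|\,4^{-n},
$$
so $|\alpha\lambda|\le5\cdot2^{-n}|\langle Az,z\rangle|$. Consider a weakly convergent net in $\cS$. If $n\to\infty$ along the net, then $\alpha\lambda\to0$ and all matrix entries of the limit vanish. Otherwise $n,i,j$ are constant along a subnet. This subnet lies in $\{\alpha P_n+\beta E_{ij}:|\beta|\le8^{-n}|\alpha|\}$, a closed subset of a two-dimensional space, and this set is contained in $\cS$.
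\end{proof}

The bound $2r-1$ in the first alternative is attained for infinitely many $r$, and the factor $2$ cannot be lowered even in infinite dimensions.

\begin{proposition}\label{sharp}
\begin{enumerate}[\upshape(i)]
\item If $r\ge2$ is a power of $2$, there is an irreducible group of unitary matrices of size $2r-1$ satisfying \eqref{R}.
\item For every $\varepsilon>0$ there are $r$ and an irreducible semigroup on $\ell^2$ satisfying \eqref{R} whose members all have rank greater than $(2-\varepsilon)r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $q\ge4$ be a power of $2$, and let $E$ be the space of complex functions with zero sum on the field $\bbF_q$. A non-trivial translation of $\bbF_q$ is an involution without fixed points, so it differs from the identity on $E$ by rank $q/2$. Let $\cG$ be the unitary group on $E^k$ generated by the translations in each summand, the multiplications by non-zero elements of $\bbF_q$ acting in all summands simultaneously, and the cyclic permutation of the summands.

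The translations generate a normal subgroup $\bbF_q^k$ with abelian quotient. Hence the commutators $AB-BA$ of $\cG$ have rank at most $kq/2$. Under this subgroup, $E^k$ splits into $k(q-1)$ lines with distinct characters, and $\cG$ permutes these lines transitively. So $\cG$ is irreducible. Taking $k=1$ and $q=2r$ proves (i).

For (ii), let $T\in\cG$ be a non-trivial translation in the first summand, and let $Y=\ran(T-I)$. On the Hilbert space $E^k\oplus Y\oplus Y\oplus\cdots$, define
$$
J_ix=(x,0,\dots,0,(T-I)x,0,\dots),\qquad K_j(x,y_1,y_2,\dots)=x+y_j,
$$
where $(T-I)x$ lies in the $i$-th copy of $Y$. Since $K_jJ_i\in\{I,T\}$, the operators $J_iAK_j$, with $A\in\cG$ and $i,j\in\bbN$, form a semigroup. All of them have rank $k(q-1)$.

The maps $K_j$ have zero common kernel, because $y_j\to0$. So do the maps $J_i^*$, because also $(T-I)^*$ is injective on $Y$. Thus a non-zero invariant subspace contains the ranges of all $J_i$, and these span a dense manifold. Hence the semigroup is irreducible.

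Finally, let $J$ be the inclusion of $E^k$. Each of $J_i-J$, $K_j-J^*$ and $K_jJ_i-I$ has rank at most $q/2$. So a product $(J_iAK_j)(J_sBK_t)$ differs from $JABJ^*$ by rank at most $3q/2$, and \eqref{R} holds with $r=(k+6)q/2$. The ratio $k(q-1)/r$ tends to $2$ as $k,q\to\infty$.
\end{proof}

For $r=2$, the group in (i) is similar to the three-dimensional example of \cite{JPRR}.

\section{On groups with commutators of bounded rank}\label{groups}

Proposition~\ref{key} does not assume irreducibility. For groups, this lets us say where an invariant subspace is to be found. Neither boundedness nor closedness of the group is required.

\begin{theorem}\label{group-theorem}
Let $X$ be a Banach space of dimension at least $2r$, and let $\cS$ be a non-abelian group of invertible operators on $X$ or, more generally, a non-commutative semigroup of injective operators with dense range. If $\rk(AB-BA)\le r$ for all $A,B\in\cS$, then $\cS$ has a non-trivial closed invariant subspace whose dimension or codimension is at most $2r-1$.
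\end{theorem}

\begin{proof}
We may assume that $I\in\cS$. Regard $X$ as a vector space $V$ and fix a non-zero commutator $F$. Every finite-dimensional subspace is rigid. If $V_F$ is finite-dimensional, its vectors are confined. If not, it has rigid subspaces of every finite dimension. So, by Proposition~\ref{key}, in either case there is a non-zero confined element in $V_F$ or in $V'F$. Note that $V'F\subseteq X^*$.

The members of $\cS$ are injective on $X$, and their adjoints are injective on $X^*$. Therefore the orbit of this confined element spans a finite-dimensional invariant subspace of $X$ or of $X^*$. Let $L$ be a minimal non-zero invariant subspace of that span. The restrictions to $L$ form an irreducible semigroup of invertible matrices satisfying \eqref{R}, so $\dim L\le2r-1$ by Lemma~\ref{matrices}. If $L\subseteq X$, it is the required subspace. If $L\subseteq X^*$, take its annihilator in $X$.
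\end{proof}

\begin{corollary}\label{chain}
Let $\cG$ be a group of invertible operators on a Banach space satisfying \eqref{R}. Let $N\subset M$ be consecutive members of a maximal chain of closed $\cG$-invariant subspaces. Then either $\dim M/N\le2r-1$, or the group induced on $M/N$ is abelian.
\end{corollary}

\begin{proof}
The induced group is irreducible and satisfies \eqref{R}, so Theorem~\ref{group-theorem} applies.
\end{proof}

The abelian case cannot be excluded on general Banach spaces without excluding irreducible abelian groups, about which \eqref{R} says nothing. Our last example shows that both possibilities in Theorem~\ref{group-theorem} are needed.

\begin{example}
Let $U$ be the bilateral shift, and let $\cG$ be the group of operators
$$
\begin{bmatrix}U^n&y\\0&1\end{bmatrix},\qquad n\in\bbZ,\ y\in\ell^2(\bbZ),
$$
on $\ell^2(\bbZ)\oplus\bbC$. It is non-abelian and its commutators have rank at most one. Every invariant subspace either contains $\ell^2(\bbZ)$ or is a $U$-invariant subspace of $\ell^2(\bbZ)$. Since $U$ has no eigenvalues, $\cG$ has no non-zero invariant subspace of finite dimension. The group of adjoints, in turn, has no proper closed invariant subspace of finite codimension.
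\end{example}

\begin{thebibliography}{99}

\bibitem{Cig} G.~Cigler, R.~Drnov\v sek, D.~Kokol-Bukov\v sek, T.~Laffey, M.~Omladi\v c, H.~Radjavi and P.~Rosenthal, \emph{Invariant subspaces for semigroups of algebraic operators}, J. Funct. Anal. \textbf{160} (1998), 452--465.

\bibitem{Drn00} R.~Drnov\v sek, \emph{Hyperinvariant subspaces for operator semigroups with commutators of rank at most one}, Houston J. Math. \textbf{26} (2000), 543--548.

\bibitem{Drn09} R.~Drnov\v sek, \emph{Invariant subspaces for operator semigroups with commutators of rank at most one}, J. Funct. Anal. \textbf{256} (2009), 4187--4196.

\bibitem{JPRR} A.~Jafarian, A.~I.~Popov, M.~Radjabalipour and H.~Radjavi, \emph{Commutators of small rank and reducibility of operator semigroups}, Proc. Amer. Math. Soc. \textbf{142} (2014), 4277--4289.

\bibitem{Laffey} T.~J.~Laffey, \emph{Simultaneous triangularization of matrices---low rank cases and the nonderogatory case}, Linear and Multilinear Algebra \textbf{6} (1978), 269--305.

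\bibitem{Neumann} P.~M.~Neumann, \emph{The structure of finitary permutation groups}, Arch. Math. (Basel) \textbf{27} (1976), 3--17.

\bibitem{ORS} M.~Omladi\v c, H.~Radjavi and K.~\v Sivic, \emph{On approximate commutativity of spaces of matrices}, arXiv:2209.08074.

\bibitem{OV} A.~L.~Onishchik and E.~B.~Vinberg, \emph{Lie groups and algebraic groups}, Springer, Berlin, 1990.

\bibitem{RR97} H.~Radjavi and P.~Rosenthal, \emph{From local to global triangularization}, J. Funct. Anal. \textbf{147} (1997), 443--456.

\bibitem{RR00} H.~Radjavi and P.~Rosenthal, \emph{Simultaneous triangularization}, Universitext, Springer, New York, 2000.

\bibitem{Serre} J.-P.~Serre, \emph{Z\'eros de caract\`eres}, arXiv:2312.17551.

\bibitem{Wagner} F.~O.~Wagner, \emph{Almost invariant families}, Bull. London Math. Soc. \textbf{30} (1998), 235--240.

\bibitem{Zhang} Z.-L.~Zhang, \emph{Equality cases for matrix spaces with bounded-rank commutators}, arXiv:2609.27928.

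\end{thebibliography}

\end{document}
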